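\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\conv}{\mathsf{conv}}
\newcommand{\FF}{\mathsf{Fin}\times\mathsf{Fin}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\bS}[1]{\mathbf{\Sigma}^0_{#1}}
\newcommand{\bP}[1]{\mathbf{\Pi}^0_{#1}}

\title{$F_\sigma$ extensions of analytic Bolzano--Weierstrass ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an analytic ideal on $\omega$ is contained in an $F_\sigma$ ideal unless its restriction to some positive set is Kat\v{e}tov above $\conv$. This answers a question of Hru\v{s}\'ak. For $\bS4$ ideals and for $\bP4$ ideals we show that there is no need to pass to a restriction, and that this fails for an ideal which is the intersection of a $\bS4$ and a $\bP4$ set.
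\end{abstract}

\maketitle

Every bounded sequence of reals has a convergent subsequence, but its set of indices may have to be sparse. Filip\'ow, Mro\.zek, Rec\l{}aw and Szuca \cite{FMRS} studied when this set can be chosen outside a given ideal $\I$. Ideals here live on $\omega$ or on another countably infinite set, are proper, and contain the finite sets. The sets outside $\I$ are called \emph{positive} and form the family $\I^+$. For $X\in\I^+$ the \emph{restriction} $\I\res X$ is the ideal $\{A\in\I:A\subset X\}$ on $X$.

\begin{definition}
An ideal $\I$ on $\omega$ has the \emph{finite Bolzano--Weierstrass property} (briefly, $\I$ is \emph{FinBW}) if every bounded sequence of reals has a convergent subsequence indexed by a positive set. We call $\I$ \emph{extendable} if it is contained in an ideal which is an $F_\sigma$ subset of $\mathcal P(\omega)=2^\omega$.
\end{definition}

The first property has a critical ideal in the Kat\v{e}tov order. Recall that $\J\le_K\I$ if there is a map $f$ from the underlying set of $\I$ to that of $\J$ with $f^{-1}[A]\in\I$ for all $A\in\J$. An ideal fails to be FinBW exactly when it is above $\conv$, the ideal on $\mathbb Q\cap[0,1]$ generated by the sequences that converge in $[0,1]$.

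Extendable ideals are FinBW, and one would like to know whether a definable ideal can be FinBW for any other reason. For analytic P-ideals it cannot \cite{FMRS}. Hru\v{s}\'ak \cite{H17} asked whether the same is true of all Borel ideals, and Kwela \cite{Kw1} found a counterexample; see \cite{Uz} for a survey of related problems. An earlier question of Hru\v{s}\'ak \cite[Section 5]{H11} allows restrictions: if a Borel ideal $\I$ is not extendable, must $\conv\le_K\I\res X$ hold for \emph{some} positive $X$? Meza-Alc\'antara \cite[Theorem 3.2.14]{Me} proved this under the assumption that the forcing $\mathcal P(\omega)/\I$ is proper. To our knowledge the general case has remained open.

We show that the answer is yes, even for analytic ideals and in a sharper form. Let $\FF$ be the ideal of those subsets of $\omega\times\omega$ which have only finitely many infinite vertical sections.

\begin{theorem}\label{t:main}
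Every analytic ideal $\I$ satisfies at least one of the following:
\begin{enumerate}
\item[(a)] $\I$ is extendable;
\item[(b)] $\conv\le_K\I$;
\item[(c)] $\FF\le_K\I\res X$ for some $X\in\I^+$.
\end{enumerate}
In particular, if $\I$ is not extendable, then $\conv\le_K\I\res X$ for some $X\in\I^+$.
\end{theorem}

Thus all restrictions of an analytic ideal are FinBW if and only if all of them are extendable. Some definability is needed, since the dual ideal of a P-point satisfies none of (a), (b) and (c).

The use of bounds and domination in the proof comes from Elekes, Po\'or and Vidny\'anszky \cite{EPV}, who found closed non-Haar-null subsets in the analytic non-Haar-null subsets of $\mathbb Z^\omega$. They attach compact pieces to a dominating set of codes in $\omega^\omega$, organized by a Laver tree, and take the union of the pieces. Domination keeps the union large, and bounds on the codes yield closedness by compactness. In our setting the elements of $\omega^\omega$ code compact families that exhaust the ideal, and the pieces are finite sets played in a version of the cut-and-choose game of \cite{HMTU}. We arrange them in a tree along which the codes dominate. This makes their union positive, and their placement produces $\FF$.

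We also locate the level of the Borel hierarchy at which counterexamples such as Kwela's begin. A FinBW ideal is extendable if it is $\bS4$ or $\bP4$, but need not be if it is the intersection of two such sets. Here, as in \cite{EPV}, the choice of witnesses is made continuous on a large set of codes.

\section{Preliminaries and basic tools}\label{s:prel}

Our reference for descriptive set theory is \cite{Ke}. We identify $m\in\omega$ with $\{0,\dots,m-1\}$. For a finite sequence $t$ we write $|t|$ for its length and $N_t$ for the set of infinite sequences extending it. A set $X$ \emph{splits} $Y$ if $Y\cap X$ and $Y\setminus X$ are both infinite. A \emph{pseudo-intersection} of $(A_m)_{m\in\omega}$ is any set $Y$ with $Y\setminus A_m$ finite for all $m$. A family of sets is \emph{hereditary} if it is closed under subsets. Ultrafilters are on $\omega$ and may be principal.

The first two facts are well known (see \cite{FMRS,H11,Me}); we include their short proofs.

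\begin{fact}\label{f:split}
The following are equivalent for an ideal $\I$ on $\omega$:
\begin{enumerate}
\item $\I$ is FinBW;
\item $\conv\not\le_K\I$;
\item for every countable $\mathcal X\subset\mathcal P(\omega)$ some positive set is split by no member of $\mathcal X$.
\end{enumerate}
In particular, $\conv\le_K\FF$.
\end{fact}

\begin{proof}
A witness for $\conv\le_K\I$ is a bounded sequence that converges along no positive set, so (1) implies (2).

Suppose that $\{X_n:n\in\omega\}$ refutes (3). Put $g(m)=\sum\{2\cdot3^{-n-1}:m\in X_n\}$ and take an injective $f:\omega\to\mathbb Q\cap[0,1]$ with $|f(m)-g(m)|<2^{-m}$. If $A$ is the range of a convergent sequence and $f^{-1}[A]$ is infinite, then $g$ converges along $f^{-1}[A]$, so no $X_n$ splits this set. Hence $f$ witnesses $\conv\le_K\I$, and (2) implies (3).

To get (1) for a bounded sequence $(r_m)$, apply (3) to the sets $\{m:r_m\le q\}$, $q\in\mathbb Q$. Finally, every $\FF$-positive set is split by one of the sets $\{n\}\times\omega$.
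\end{proof}

\begin{fact}\label{f:ext}
An ideal $\I$ is extendable if and only if there are an ultrafilter $\U$ and closed hereditary families $D_n$, disjoint from $\U$, with $\I\subset\bigcup_nD_n$. Every extendable ideal is FinBW.
\end{fact}

\begin{proof}
Given $\U$ and the $D_n$, the finite unions of members of $\bigcup_nD_n$ form a $\sigma$-compact family disjoint from $\U$, which is the required ideal. Conversely, write an $F_\sigma$ ideal $\J\supset\I$ as a union of compact sets, close each of them under subsets, and take $\U$ disjoint from $\J$.

Now let sets $X_n$ be given. Choose decreasing sets $Z_n\in\U$ with $Z_n\subset X_n$ or $Z_n\cap X_n=\emptyset$. As $D_n$ is closed and $Z_n\notin D_n$, some finite $F_n\subset Z_n$ lies outside $D_n$. Then $\bigcup_nF_n$ is positive and no $X_n$ splits it.
\end{proof}

The next observation will be used twice to leave room between consecutive moves.

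\begin{fact}\label{f:gaps}
Let $Y\in\I^+$ and $g\in\omega^\omega$. There are numbers $n_i\ge i$ and finite sets $F_i\subset Y\setminus g(n_i)$ such that $\bigcup_{j<i}F_j\subset n_i$ for all $i$, and $\bigcup_iF_i\in\I^+$.
\end{fact}

\begin{proof}
Let $m_0=0$ and $m_{i+1}>\max\{m_i,g(m_i)\}$. For $e\in\{1,2\}$ consider $n_i=m_{2i+e-1}$ and $F_i=Y\cap[m_{2i+e},m_{2i+e+1})$. The two resulting unions cover $Y\setminus m_1$, so one of them is positive.
\end{proof}

We turn to the coding. Given an analytic ideal $\I$, fix a continuous surjection $h:\omega^\omega\to\I$. For a finite or infinite sequence $b$ of natural numbers, let $K_b$ be the family of all $A\subset\omega$ such that each finite subset of $A$ is contained in $h(z)$ for some $z$ satisfying $z(i)\le b(i)$ for all $i\in\operatorname{dom}(b)$. This family is closed and hereditary. It grows if $b$ is shortened or its entries are increased.

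\begin{fact}\label{f:code}
We have $K_b=\bigcap_nK_{b\res n}$ for every $b\in\omega^\omega$, and $\I=\bigcup_{b\in\omega^\omega}K_b$.
\end{fact}

\begin{proof}
Let $A\in\bigcap_nK_{b\res n}$. Choose $z_n$ with $A\cap n\subset h(z_n)$ and $z_n(i)\le b(i)$ for $i<n$. Each coordinate of the sequence $(z_n)$ is bounded, so a subsequence converges to some $z\le b$. By continuity $A\subset h(z)$, whence $A\in K_b$ and $A\in\I$. It remains to note that $h(z)\in K_z$ for all $z$.
\end{proof}

The following lemma is close to the theorem that a Borel ideal is extendable as soon as it is contained in a $P^+$-ideal \cite{Me}, and to the filter games of Laflamme and Leary \cite{LL}. We prove it for analytic ideals by a standard Hurewicz-type argument.

\begin{lemma}\label{l:local}
Let $\I$ be an analytic ideal which is not extendable. Then every ultrafilter $\U$ contains a decreasing sequence $(A_m)$ all of whose pseudo-intersections belong to $\I$.
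\end{lemma}

\begin{proof}
Call a family \emph{thin} if it is covered by countably many closed hereditary families disjoint from $\U$. For $w\in\omega^{<\omega}$ and a finite $a\subset\omega$ put
\[
\I(w,a)=\{A:A\cup a\in K_b\text{ for some }b\in N_w\},
\]
and call $(w,a)$ \emph{large} if $\I(w,a)$ is not thin. The pair $(\emptyset,\emptyset)$ is large by Fact \ref{f:ext}.

Let $(w,a)$ be large. Then $a\in K_w$, because $\I(w,a)\ne\emptyset$. Also $(w\cat j,a)$ is large for some $j$, because $\I(w,a)=\bigcup_j\I(w\cat j,a)$. Consider the closed hereditary family
\[
D=\{B:(w,a\cup F)\text{ is large for every finite }F\subset B\}.
\]
Each $A\in\I(w,a)\setminus D$ belongs to a thin family $\I(w,a\cup F)$ with $F\subset A$ finite. So $\I(w,a)\setminus D$ is thin, and therefore $D$ meets $\U$. Fix $B(w,a)\in D\cap\U$.

We define recursively the \emph{admissible} finite sequences of finite sets, and attach a large pair to each. The empty sequence is admissible, with the pair $(\emptyset,\emptyset)$. If an admissible sequence has the pair $(w,a)$ and $F\subset B(w,a)$ is finite, then appending $F$ gives an admissible sequence. Its pair is $(w\cat j,a\cup F)$, with the least $j$ that makes this pair large.

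Suppose that all initial segments of $(F_i)_{i\in\omega}$ are admissible, and let $b$ be the union of the corresponding sequences $w$. Then $\bigcup_{j<i}F_j\in K_{b\res i}\subset K_{b\res n}$ whenever $i\ge n$. Thus $\bigcup_iF_i\in\I$ by Fact \ref{f:code}.

Let $A_m$ be the intersection of the sets $B(w,a)$ over the finitely many admissible sequences that have length at most $m$ and consist of subsets of $m$. These sets decrease and lie in $\U$. If $Y$ were a positive pseudo-intersection of them, we could take $g$ with $Y\setminus g(m)\subset A_m$ for all $m$ and apply Fact \ref{f:gaps}. By induction, all initial segments of the resulting sequence $(F_i)$ would be admissible, although its union is positive.
\end{proof}

Our last tool turns the FinBW property into a tree of finite sets. The game in its proof is the cut-and-choose game with finite sets from \cite{HMTU}, modified by allowing finite partitions and by adding the codes.

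\begin{lemma}\label{l:tree}
Let $\I$ be an analytic FinBW ideal, and for every ultrafilter $\U$ let $(A^\U_n)_{n\in\omega}$ be a sequence of members of $\U$. Then there are ultrafilters $\U_t$, sets $X_t\in\U_t$ and finite sets $F_t\subset X_t$, for $t\in\omega^{<\omega}$, such that
\begin{enumerate}
\item $X_{t\cat n}\subset X_t\cap A_n^{\U_t}$ for all $t$ and $n$;
\item for every $x\in\omega^\omega$ the set $Y_x=\bigcup_nF_{x\res n}$ is not in $K_x$.
\end{enumerate}
If $\I$ is Borel, we can require in (2) that $Y_x\notin\I$.
\end{lemma}

\begin{proof}
Two players, Cutter and Chooser, start with the current set $\omega$. In round $n$ Cutter partitions the current set into finitely many nonempty pieces and names a number $b(n)$. Chooser selects one piece, which becomes the current set, and plays a finite subset $F_n$ of it. In the first version of the game Chooser wins if $\bigcup_nF_n\notin K_b$. By Fact \ref{f:code} this condition is open. In the second version, used for Borel $\I$, Chooser wins if $\bigcup_nF_n\notin\I$. Both versions are determined, since open and Borel games on an arbitrary set of moves are \cite[Theorems 20.1 and 20.5]{Ke}.

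Fix a strategy for Cutter. Chooser has only countably many options in each round, so only countably many pieces occur in the plays that follow this strategy. By Fact \ref{f:split} none of them splits a certain $Y\in\I^+$. Hence Chooser can always select the unique piece that contains all but finitely many points of $Y$. For each $m$ there are only finitely many positions reached in this way after at most $m$ rounds in which all the finite sets played are subsets of $m$. Take $g(m)$ so large that at each of these positions the piece to be selected next contains $Y\setminus g(m)$. Chooser can then legally play the sets $F_i$ given by Fact \ref{f:gaps}, and he wins in both versions. So Cutter has no winning strategy, and we may fix a winning strategy $\sigma$ for Chooser.

Let $p$ be a position consistent with $\sigma$, with Cutter to move and with current set $X$. Let $\mathcal G_p$ consist of the sets $A\subset\omega$ with the following property: for infinitely many $j$ there is a partition $P$ such that $\sigma$ answers the move $(P,j)$ by selecting a subset of $A$. Every finite cover of $\omega$ has a member in $\mathcal G_p$. Indeed, partition $X$ so that each piece lies in a member of the cover, and observe that $\sigma$ selects the same piece for infinitely many $j$. Therefore the complements of the sets outside $\mathcal G_p$ have the finite intersection property. Let $\U_p$ be an ultrafilter containing all these complements. Then $\U_p\subset\mathcal G_p$, and $X\in\U_p$ because $\omega\setminus X\notin\mathcal G_p$.

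Now define positions $p_t$ recursively, starting with the empty position $p_\emptyset$. Given $p_t$, put $\U_t=\U_{p_t}$. Obtain $p_{t\cat n}$ from $p_t$ by one round in which Cutter names a number $j\ge n$ and $\sigma$ selects a subset of $A_n^{\U_t}$. Let $X_t$ be the current set at $p_t$ and $F_t$ the last finite set played, with $F_\emptyset=\emptyset$. Then (1) holds. For $x\in\omega^\omega$ the positions $p_{x\res n}$ form a play won by Chooser, in which Cutter names some $b\ge x$. As $K_x\subset K_b$, we get (2), and in the second version $Y_x\notin\I$.
\end{proof}

Finally, we quote a result of Debs and Saint Raymond \cite[Theorems 7.5 and 9.1]{DSR}; see also \cite{Kw2}.

\begin{fact}\label{f:dsr}
If $\I$ is a $\bP4$ ideal, then $\FF\not\le_K\I$.
\end{fact}

\section{Complexity estimates}\label{s:compl}

Before proving Theorem \ref{t:main}, we determine how simple a non-extendable FinBW ideal can be. The example below is a version on the binary tree of Kwela's ideal \cite{Kw1}, which combines convergent sequences with asymptotic density. What we add to his construction is the bound on its complexity.

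\begin{theorem}\label{t:compl}
An ideal which is $\bS4$ or $\bP4$ is extendable if and only if it is FinBW. On the other hand, there is a non-extendable FinBW ideal which is the intersection of a $\bS4$ set and a $\bP4$ set.
\end{theorem}

\begin{proof}
Extendable ideals are FinBW by Fact \ref{f:ext}. The restrictions of a $\bP4$ ideal are $\bP4$, so for such ideals the converse follows from Fact \ref{f:dsr} and Theorem \ref{t:main}, whose proof does not use this section. It remains to give the example and to treat $\bS4$ ideals.

\medskip
\noindent\emph{The example.} Let $\Omega=2^{<\omega}$, and let $\Omega_v$ be the set of extensions of $v\in\Omega$. For finite or infinite binary sequences $x$ and $u$, let $d(x,u)$ be the length of their longest common initial segment. For $A\subset\Omega$ put
\begin{align*}
L(A)&=\{x\in2^\omega:A\cap\Omega_{x\res n}\text{ is infinite for all }n\},\\
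\Delta_x(A)&=\{d(x,u):u\in A\}.
\end{align*}
If $x\in2^\omega\setminus L(A)$, then $\Delta_x(A)$ is finite. Let $\mathcal K$ consist of those $A$ for which $L(A)$ is finite and $\Delta_x(A)$ has asymptotic density zero for every $x\in2^\omega$. Both operations preserve finite unions, so $\mathcal K$ is an ideal.

We check that $\mathcal K$ is FinBW. Say that a set is dense above $v$ if it meets $\Omega_u$ for all $u\in\Omega_v$. If such a set is cut in two, one part is dense above some extension of $v$. So, given $X_n\subset\Omega$, we can choose $v_0\subsetneq v_1\subsetneq\cdots$ and decreasing sets $Z_n$ such that $Z_n$ is dense above $v_n$ and is contained in $X_n$ or in its complement. Let $x=\bigcup_nv_n$. For $|v_n|\le i<|v_{n+1}|$ pick $u_i\in Z_n$ with $d(x,u_i)=i$. No $X_n$ splits the set $Y$ of these points, and $Y\notin\mathcal K$ since $\Delta_x(Y)$ is cofinite.

Suppose that $\J\supset\mathcal K$ is an $F_\sigma$ ideal. As $\J$ is FinBW, some $Y\in\J^+$ is split by no $\Omega_v$. Then $L(Y)$ consists of one point $x$. As $\J\res Y$ is FinBW too, some $\J$-positive $Y'\subset Y$ is split by none of the sets $\{u:d(x,u)\equiv i\pmod m\}$. For every $m$, all but finitely many elements of $\Delta_x(Y')$ lie in one residue class modulo $m$. So this set has density zero and $Y'\in\mathcal K\subset\J$, a contradiction.

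The set $L(A)$ is finite exactly when there is $k$ such that, for every $n$, at most $k$ of the sets $A\cap\Omega_u$ with $|u|=n$ are infinite. This is a $\bS4$ condition. Next, let $Q$ be the set of all $A$ such that for every $v\in\Omega$ and every rational $\varepsilon>0$ either $A\cap\Omega_v$ is finite, or all but finitely many $u\in\Omega_v$ satisfy
\[
(A\cap\Omega_v)\setminus\Omega_u\text{ is infinite}\quad\text{or}\quad
\bigl|\{i<|u|:i\in\Delta_u(A)\}\bigr|\le\varepsilon|u|.
\]
The displayed condition is $\bP2$, so $Q$ is $\bP4$. If $L(A)\cap N_v$ is empty, then $A\cap\Omega_v$ is finite. If it has at least two points, then the first displayed alternative holds for all long enough $u$. If it equals $\{x\}$, then the first alternative fails exactly when $u$ is an initial segment of $x$, and for such $u$ the sets $\Delta_u(A)$ and $\Delta_x(A)$ agree below $|u|$. Thus $A\in Q$ if and only if $\Delta_x(A)$ has density zero for every isolated point $x$ of $L(A)$. It follows that $\mathcal K=\{A\in Q:L(A)\text{ is finite}\}$.

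\medskip
\noindent\emph{The $\bS4$ case.} Let $\I=\bigcup_k\bigcap_jS_{k,j}$, where each $S_{k,j}$ is $F_\sigma$. Assume that $\I$ is FinBW and not extendable. We will construct a positive set that lies in $\bigcap_jS_{k,j}$ for some $k$.

For $s\in2^{<\omega}$ and $A\subset\omega$, let $[s,A]$ be the family of sets $E$ whose characteristic function extends $s$ and which satisfy $E\setminus|s|\subset A$. A finite binary sequence $r\supset s$ is an \emph{$A$-extension} of $s$ if every $i\ge|s|$ with $r(i)=1$ lies in $A$.

There are only countably many triples $(s,k,j)$. So for each ultrafilter $\U$ we can choose sets $A_n^\U\in\U$ such that, whenever $[s,A]\subset S_{k,j}$ for some $A\in\U$, also $[s,A^\U_n]\subset S_{k,j}$ for some $n$. Apply the Borel version of Lemma \ref{l:tree} to these sequences.

Call $(k,s,W)\in\omega\times2^{<\omega}\times\mathcal P(\omega)$ a \emph{witness} for $x\in\omega^\omega$ if $W\cap Y_x\notin\I$ and the following holds. For all $j,n\in\omega$ and every $W$-extension $s'$ of $s$ there is a $(W\cap X_{x\res n})$-extension $s''$ of $s'$ such that
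\[
\exists^\infty m\ \exists l\quad[s'',X_{(x\res m)\cat l}]\subset S_{k,j}.
\]

\begin{lemma}\label{l:witness}
Every $x\in\omega^\omega$ has a witness.
\end{lemma}

\begin{proof}
Let $\U$ be the limit of the sequence $(\U_{x\res m})_m$ along a nonprincipal ultrafilter. Thus every member of $\U$ lies in $\U_{x\res m}$ for infinitely many $m$. Let $\V$ be an ultrafilter that contains $Y_x$ and is disjoint from $\I$. Both $\U$ and $\V$ contain every $X_{x\res n}$. Let $(A_i)$ and $(B_i)$ be the sequences that Lemma \ref{l:local} provides for $\U$ and $\V$.

A \emph{condition} is a pair $(s,W)$ with $s\in2^{<\omega}$ and $W\in\U\cap\V$. Write $(s',W')\le(s,W)$ if $s'$ is a $W$-extension of $s$ and $W'\subset W$; in this case $[s',W']\subset[s,W]$. We claim that there are $k$ and $(s,W)$ such that, for every $j$, each condition below $(s,W)$ has a condition $(s'',W'')$ below it with $[s'',W'']\subset S_{k,j}$.

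Suppose not. Then for each $k$ we can strengthen any condition, and find $j$, so that no still stronger condition $(s',W')$ has $[s',W']\subset S_{k,j}$. For such an $(s',W')$ and a closed $D\subset S_{k,j}$, a long enough initial segment $s''$ of a point of $[s',W']\setminus D$ gives a stronger condition with $[s'',W']\cap D=\emptyset$. Fix a decomposition of each $S_{k,j}$ into countably many closed sets. By bookkeeping we obtain a decreasing sequence of conditions $(s_i,W_i)$ such that $|s_i|\to\infty$, $W_i\subset A_i\cup B_i$, and for every $k$ there is $j$ for which each of the closed parts of $S_{k,j}$ misses some $[s_i,W_i]$.

The set $Z$ with characteristic function $\bigcup_is_i$ belongs to every $[s_i,W_i]$, so $Z\notin\I$. But the points added by $s_{i+1}$ lie in $A_i\cup B_i$. Hence $Z$ is the union of a pseudo-intersection of $(A_i)$ and a pseudo-intersection of $(B_i)$, so $Z\in\I$. This contradiction proves the claim.

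The triple $(k,s,W)$ from the claim is a witness. First, $W\cap Y_x$ belongs to $\V$ and so is positive. Next, given $j$, $n$ and $s'$, choose $(s'',W'')\le(s',W\cap X_{x\res n})$ with $[s'',W'']\subset S_{k,j}$. For infinitely many $m$ we have $W''\in\U_{x\res m}$. For each such $m$, the choice of the sets $A_l^{\U_{x\res m}}$ and Lemma \ref{l:tree}(1) give the required $l$.
\end{proof}

Being a witness for $x$ is a Borel relation. By the Jankov--von Neumann theorem \cite[Theorem 18.1]{Ke} we can select witnesses in a Baire measurable way. Consequently there are $k$, $s$, a node $t_0$ and a dense $G_\delta$ set $G\subset N_{t_0}$ such that each $x\in G$ has a witness $(k,s,W_x)$, and both $W_x$ and $C_x=W_x\cap Y_x$ depend continuously on $x\in G$ (see \cite[Theorem 8.38]{Ke}).

For $x\in G$ the family $\{E\subset\omega:E\cap C_x\in\I\}$ is a Borel ideal, hence meager. By the Kuratowski--Ulam theorem there are dense open sets $O_j\subset N_{t_0}\times2^\omega$ such that $(x,E)\in\bigcap_jO_j$ implies $x\in G$ and $E\cap C_x\notin\I$.

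We construct increasing sequences of nodes $t_j$ and of binary sequences $r_j$, $q_j$, with $|r_j|=|q_j|$ and with all lengths tending to infinity, such that
\begin{enumerate}
\item[(i)] for every $x\in G\cap N_{t_j}$, the sequence $r_j$ is a $W_x$-extension of $s$, and $q_j^{-1}(1)\cap C_x\subset r_j^{-1}(1)$;
\item[(ii)] $r_{j+1}$ is an $X_{t_j}$-extension of $r_j$;
\item[(iii)] $N_{t_{j+1}}\times N_{q_{j+1}}\subset O_j$ and $[r_{j+1},X_{t_{j+1}}]\subset S_{k,j}$.
\end{enumerate}
Start with $r_0=s$, and let $q_0$ consist of $|s|$ zeros.

Given $t_j$, $r_j$ and $q_j$, append zeros to the last two until their length $\ell$ has increased and exceeds every element of $\bigcup_{u\subset t_j}F_u$. Then $Y_x\setminus\ell\subset X_{t_j}$ for all $x\in N_{t_j}$. Take $t'\supset t_j$ and an extension $q'$ of the padded $q_j$ with $N_{t'}\times N_{q'}\subset O_j$. Pick $x\in G\cap N_{t'}$. Extend the padded $r_j$ to a sequence $r'$ of length $|q'|$ by putting $r'(i)=1$, for $i\ge\ell$, exactly when $q'(i)=1$ and $i\in C_x$. Then $r'$ is a $(W_x\cap X_{t_j})$-extension of $r_j$, and in particular a $W_x$-extension of $s$.

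As $(k,s,W_x)$ is a witness for $x$, there is a $(W_x\cap X_{t_j})$-extension $r_{j+1}$ of $r'$ such that for infinitely many $m$ some $l$ satisfies $[r_{j+1},X_{(x\res m)\cat l}]\subset S_{k,j}$. Choose such a pair $m,l$ with $m\ge|t'|$ so large that, for all $y\in G\cap N_{x\res m}$, the sets $W_y$ and $C_y$ agree with $W_x$ and $C_x$ below $|r_{j+1}|$. Put $t_{j+1}=(x\res m)\cat l$, and obtain $q_{j+1}$ by padding $q'$ with zeros. Conditions (i)--(iii) are satisfied.

Let $x=\bigcup_jt_j$, and let $Z$ and $E$ have the characteristic functions $\bigcup_jr_j$ and $\bigcup_jq_j$. By (iii), $x\in G$ and $E\cap C_x\notin\I$. By (i), $E\cap C_x\subset Z$, so $Z\notin\I$. However, (ii) and (iii) give $Z\in[r_{j+1},X_{t_{j+1}}]\subset S_{k,j}$ for every $j$, so $Z\in\I$. This contradiction completes the proof.
\end{proof}

\section{The main result}\label{s:main}

We first record how $\FF$ will be recognized.

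\begin{lemma}\label{l:finfin}
Let $(A_n)$ be a decreasing sequence whose pseudo-intersections all belong to the ideal $\I$. Suppose that $Z_n\in\I$ and $Z_n\subset A_n$ for every $n$, and that $X=\bigcup_nZ_n$ is positive. Then $\FF\le_K\I\res X$.
\end{lemma}

\begin{proof}
For $m\in X$ put $f(m)=(n,m)$, where $n$ is least with $m\in Z_n$. If $E\in\FF$, then $f^{-1}[E]$ is covered by finitely many of the sets $Z_n$ together with a set $\bigcup_nE_n$, where each $E_n\subset Z_n$ is finite. The last set is a pseudo-intersection of $(A_n)$. Hence $f^{-1}[E]\in\I$.
\end{proof}

To obtain such sets $Z_n$, we feed the sequences of Lemma \ref{l:local} into Lemma \ref{l:tree}. Each branch $x$ of the resulting tree escapes the compact family $K_x$, and by compactness it does so at a finite stage. Cutting the branches off at these stages leaves a well-founded tree. Every code has a branch that defeats it, so the union of the remaining pieces is still positive. Well-foundedness then locates a node where a positive set breaks up into members of $\I$.

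\begin{proof}[Proof of Theorem \ref{t:main}]
Assume that (a) and (b) fail. Then $\I$ is FinBW by Fact \ref{f:split}. For each ultrafilter $\U$ let $(A_n^\U)$ be a sequence given by Lemma \ref{l:local}, and let $\U_t$, $X_t$ and $F_t$ be obtained from these sequences by Lemma \ref{l:tree}. Put $a_t=\bigcup_{u\subset t}F_u$ and define the tree
\[
T=\{t\in\omega^{<\omega}:a_u\in K_u\text{ for every proper initial segment }u\text{ of }t\}.
\]
For $t\in\omega^{<\omega}$ let
\[
Z_t=\bigcup\{F_u:u\in T,\ u\supset t\}.
\]

\begin{lemma}\label{l:dom}
The tree $T$ is well-founded, and $Z_\emptyset$ is positive.
\end{lemma}

\begin{proof}
If $x$ were an infinite branch of $T$, we would have $a_{x\res i}\in K_{x\res i}\subset K_{x\res n}$ for all $i\ge n$. Since $K_{x\res n}$ is closed, $Y_x\in K_{x\res n}$ for all $n$. Fact \ref{f:code} would then give $Y_x\in K_x$, contrary to Lemma \ref{l:tree}(2).

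Suppose that $Z_\emptyset\in\I$, and choose $b\in\omega^\omega$ with $Z_\emptyset\in K_b$. If $b\res n\in T$, then $a_{b\res n}\subset Z_\emptyset$, so $a_{b\res n}\in K_b\subset K_{b\res n}$ and hence $b\res(n+1)\in T$. As $\emptyset\in T$, this makes $b$ an infinite branch of $T$, which is impossible.
\end{proof}

Note that $Z_t=\emptyset$ for $t\notin T$. By Lemma \ref{l:dom} there is therefore a node $t\in T$ such that $Z_t\notin\I$ while $Z_{t\cat n}\in\I$ for every $n$. The set $X=\bigcup_nZ_{t\cat n}$ contains $Z_t\setminus F_t$, so it is positive. By Lemma \ref{l:tree}(1),
\[
Z_{t\cat n}\subset X_{t\cat n}\subset A_n^{\U_t}\qquad(n\in\omega).
\]
Lemma \ref{l:finfin} now yields $\FF\le_K\I\res X$, which is (c).

For the last assertion of the theorem, take $X=\omega$ in case (b). In case (c) use $\conv\le_K\FF$, from Fact \ref{f:split}, and the transitivity of $\le_K$.
\end{proof}

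\end{document}
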